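\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\N{\mathbb N}
\def\Hom{\mathrm{Hom}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\oY{\overline Y}
\def\cot{\mathbin{\square}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newenvironment{pf}{\par\noindent\textbf{Proof}. }{\hfill$\blacksquare$\par\bigskip}

\title{\textbf{\textsc{Hopf-Galois Systems and Quasi-Frobenius Algebras}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over an arbitrary field, we classify the Galois objects of Manin's universal
Hopf algebra coacting on a quasi-Frobenius algebra of dimension at least $4$,
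for instance on $k^n$ or on a matrix algebra. They correspond bijectively to
all the quasi-Frobenius algebras of dimension at least $4$, so the associated
Hopf algebras make up exactly one monoidal equivalence class. We determine
which Galois objects come from $2$-cocycles. It follows that every Frobenius
algebra of dimension $n\geq 4$ is a cocycle twist of $k^n$, and that there is
a cleft Galois object $Z$ whose free modules $Z$ and $Z^2$ are isomorphic.
\end{abstract}

\section*{Introduction}

Torsors under the automorphism group of a finite-dimensional algebra classify
the twisted forms of that algebra. For $k^n$ one finds the \'etale algebras,
and for $M_n(k)$ the central simple algebras. In this paper we solve the same
problem when the automorphism group is replaced by the quantum automorphism
group, and torsors by Hopf-Galois objects. In both cases the answer is the
class of quasi-Frobenius algebras.

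\smallskip

Let $R$ be a finite-dimensional algebra over a field $k$, and let $\A(R)$ be
the universal Hopf algebra coacting on $R$, in the sense of Yu.\ Manin
\cite{Ma}. By P.\ Schauenburg's work \cite{Sc}, knowing the Galois objects of a
Hopf algebra gives all the Hopf algebras with a monoidally equivalent comodule
category. J.\ Bichon's Hopf-Galois systems \cite{Bi1} supply natural candidates,
here a family of algebras $\A(R,R')$ given by generators and relations. As in
the examples of \cite{Bi1}, the difficulty is to decide which candidates are
non-zero. A second question is which of them are twists by $2$-cocycles.

Several related cases are known. D.\ Tambara \cite{Tam} showed that the comodule
category of the universal \emph{bialgebra} coacting on $R$ is independent of
$R$ when $\dim R>1$. For Hopf algebras, the results we know of concern
semisimple complex algebras, and coactions that preserve a suitable linear
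form. These are the quantum automorphism groups of S.\ Wang \cite{Wa}, which
were compared with $SO_q(3)$ by A.\ De Rijdt and N.\ Vander Vennet \cite{DV} and
by C.\ Mrozinski \cite{Mr}. In the graded setting, T.\ Raedschelders and M.\ Van
den Bergh \cite{RV} proved that Koszul Artin-Schelter regular algebras of the
same global dimension have monoidally equivalent Manin Hopf algebras.

\medskip

We assume no semisimplicity, no grading and no invariant form. Let $R$ be a
quasi-Frobenius (that is, self-injective) algebra with $\dim R\geq 4$. For
$j\in\N$, let $d_j(R)$ be the dimension of the $j$-th tensor power over $R$ of
the bimodule $R^*$. Our results are the following.

\smallskip

\noindent
$\bullet$ The Galois objects of $\A(R)$ are the algebras $\A(R,R')$, where $R'$
runs over all quasi-Frobenius algebras of dimension at least $4$. The Galois
object determines $R'$ (Theorems 3.3 and 3.4).

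\noindent
$\bullet$ The object $\A(R,R')$ comes from a $2$-cocycle if and only if
$d_j(R)=d_j(R')$ for all $j$ (Theorem 4.2).

\noindent
$\bullet$ When $R$ is Frobenius, the ring $\A(R,R')$ has invariant basis number
if and only if $R'$ is Frobenius and $\dim R'=\dim R$ (Theorem 5.1).

\smallskip

The last two conditions differ. A Galois object that does not come from a
cocycle always fails to have invariant basis number. The converse turns out to
be false: Nakayama's $9$-dimensional non-Frobenius algebra is a cocycle twist
of $M_3(k)$, and the corresponding cleft object $Z$ satisfies $Z\cong Z^2$.
As far as we know, no such example has been given before.

The proof describes $\A(R,R')$ by means of the iterated duals of the
$k$-$R$-bimodule $R$. The use of a triangular category of diagrams is inspired
by \cite{RV}; see also \cite{Ch} for free Hopf algebras. The exact sequences we
need are analogues of those for preprojective algebras \cite{DR,TP}, whose
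relevance to $SL_q(2)$ was shown in \cite{EO}. We obtain them from an elementary
estimate on lengths, which explains the bound $4$. For algebras that are not
self-injective we prove only a necessary condition (Proposition 1.6).

\medskip

Section 1 contains the formal part of the theory, and Section 2 the exact
sequences. The classification is proved in Section 3. Cocycles are treated in
Section 4, and the invariant basis number in Section 5.

\medskip

\noindent
\textbf{Notations and conventions}.
The field $k$ is arbitrary and $\N=\{0,1,\ldots\}$. The letters $R,R',R''$
stand for non-zero finite-dimensional algebras. The algebra $R$ is
quasi-Frobenius if the left module $R^*$ is projective, and Frobenius if it is
isomorphic to $R$. We use the standard properties of these algebras
\cite[\S\S 15--16]{La}. A ring $Z$ has invariant basis number if an isomorphism
of right modules $Z^m\cong Z^n$ forces $m=n$.

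A Galois object of a Hopf algebra $H$ is a non-zero left $H$-comodule algebra
$Z$ for which the canonical map $Z\otimes Z\to H\otimes Z$ is bijective. Every
morphism of Galois objects is an isomorphism. The cotensor product
$V\mapsto V\cot Z$ is an exact monoidal functor from finite-dimensional right
$H$-comodules to finite-dimensional spaces \cite{Ul}. Cotensoring the
canonical map with $V$ shows that multiplication induces a bijection
\begin{equation}\label{can}
(V\cot Z)\otimes Z\longrightarrow V\otimes Z .
\end{equation}
From \cite[Theorem 1.2 and Corollary 1.4]{Bi1} we use the following: if
$(A,B,Z,T)$ is a Hopf-Galois system, then $Z$ is an $A$-$B$-biGalois object, and
the comodule categories of $A$ and $B$ are monoidally equivalent. A general
reference is \cite{Bi2}.

\section{Definition and basic results}

Fix bases $(b_i)$ of $R$ and $(b'_j)$ of $R'$. The next algebra is a quotient
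of the algebra $H(m,n)$ of \cite[Section 5]{Bi1}.

\begin{defi}
We denote by $\A(R,R')$ the algebra generated by the entries of matrices
$x^{(\alpha)}$, $\alpha\in\N$, of size $\dim R\times\dim R'$, subject to
$$x^{(\alpha)}\,{}^t x^{(\alpha+1)}=I,\qquad {}^t x^{(\alpha+1)}\,x^{(\alpha)}=I,$$
and to the relations which say that $b'_j\mapsto\sum_i b_i\otimes x^{(0)}_{ij}$
is an algebra morphism $R'\to R\otimes\A(R,R')$. We put $\A(R)=\A(R,R)$.
\end{defi}

An algebra morphism defined on $\A(R,R')$ is determined by the image of
$x^{(0)}$, since each matrix determines the next one.

\begin{prop}
The algebra $\A(R)$ is the universal Hopf algebra for which $R$ is a right
comodule algebra. If $\A(R,R')\neq0$, then
$$(\A(R),\A(R'),\A(R,R'),\A(R',R))$$ is a Hopf-Galois system.
\end{prop}

\begin{pf}
The formula $x^{(\alpha)}_{ij}\mapsto\sum_l x^{(\alpha)}_{il}\otimes
x^{(\alpha)}_{lj}$ defines coassociative algebra morphisms
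$\A(R,R')\to\A(R,R'')\otimes\A(R'',R')$, and $x^{(\alpha)}\mapsto I$ defines the
counits. Let $\mu,\mu'$ be the multiplications of $R,R'$, and put $x=x^{(0)}$.
In leg notation, multiplicativity reads $x\mu'=\mu\,x_1x_2$. This gives
$x^{-1}\mu=\mu'\,x_2^{-1}x_1^{-1}$, and $x^{-1}$ preserves units. Hence
$S(x^{(\alpha)})={}^tx^{(\alpha+1)}$ defines an algebra morphism
$S:\A(R',R)\to\A(R,R')^{\rm op}$. In particular $\A(R',R)\neq0$ when
$\A(R,R')\neq0$. The antipode axioms hold on the generators by definition, and
therefore everywhere.

Finally, let a Hopf algebra $H$ coact on $R$ with matrix $u$. The matrices
$u^{(0)}=u$ and $u^{(\alpha+1)}={}^tS(u^{(\alpha)})$ define the required
morphism $\A(R)\to H$.
\end{pf}

We now describe the morphisms from $\A(R,R')$ to an algebra $D$. A
\emph{triple} $X=(V,V',u)$ consists of two finite-dimensional spaces and a
linear map $u:V'\to V\otimes D$, which we regard as a matrix over $D$. A
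morphism $(V,V',u)\to(W,W',v)$ is a pair of linear maps $f:V\to W$,
$f':V'\to W'$ such that $fu=vf'$. The tensor product of these triples is
$(V\otimes W,V'\otimes W',u_1v_2)$. When $u$ is invertible we put
$$X^\vee=(V^*,V'^*,{}^t(u^{-1})).$$
Let $\T_D$ be the category of triples $X$ such that
$X,X^\vee,X^{\vee\vee},\ldots$ all have invertible matrices.

\begin{lemm}
The category $\T_D$ is abelian and monoidal, and $X^\vee$ is a left dual of
$X$. Kernels, cokernels, tensor products and duals are computed on the two
components. Algebra morphisms $\A(R,R')\to D$ correspond to the matrices $x$
for which $(R,R',x)$ is an algebra in $\T_D$. If $D\neq0$, a morphism $(f,f')$
has $f$ injective if and only if $f'$ is injective.
\end{lemm}

\begin{pf}
The equalities $u^{-1}u=I$ and $uu^{-1}=I$ say that the usual evaluations and
coevaluations are morphisms $X^\vee\otimes X\to\mathbf 1$ and
$\mathbf 1\to X\otimes X^\vee$. We have
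$(X\otimes Y)^\vee\cong Y^\vee\otimes X^\vee$, so $\T_D$ is closed under tensor
products.

Let $g=(f,f')$ be a morphism between triples with invertible matrices. Since
$-\otimes D$ is exact, these matrices induce isomorphisms
$\ker f'\otimes D\cong\ker f\otimes D$ and
${\rm coker}\,f'\otimes D\cong{\rm coker}\,f\otimes D$. This proves the last
assertion, and shows that $\ker g$ and ${\rm coker}\,g$ have invertible
matrices. The transpose $g^\vee$ is a morphism, and
$(\ker g)^\vee={\rm coker}(g^\vee)$, $({\rm coker}\,g)^\vee=\ker(g^\vee)$. By
iteration, $\T_D$ is closed under kernels and cokernels. The assertion about
$\A(R,R')$ restates Definition 1.1.
\end{pf}

\begin{prop}
1) Let $R$ be a right comodule algebra over a Hopf algebra $H$, let $Z$ be a
Galois object of $H$, and put $R'=R\cot Z$. There is an algebra morphism
$\A(R,R')\to Z$ which is colinear along $\A(R)\to H$. In particular
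$\A(R,R')\neq0$.

\noindent
2) The maps $Z\mapsto R\cot Z$ and $R'\mapsto\A(R,R')$ are inverse bijections
between isomorphism classes of Galois objects of $\A(R)$ and isomorphism
classes of algebras $R'$ with $\A(R,R')\neq0$.
\end{prop}

\begin{pf}
The assignment $V\mapsto(V,V\cot Z,{\rm inclusion})$ is a monoidal functor to
triples. It preserves left duals, so it takes its values in $\T_Z$. Applying
it to $R$ and using Lemma 1.3 gives $\A(R,R')\to Z$. Colinearity may be tested
on $x^{(0)}$, where it is the definition of the cotensor product. This proves
1).

If $H=\A(R)$, this morphism is a morphism of Galois objects by Proposition
1.2, hence an isomorphism. Conversely, let $Z=\A(R,R')\neq0$. The matrix
$x^{(0)}$ defines an algebra morphism $R'\to R\cot Z$. Since $x^{(0)}$ is
invertible, (\ref{can}) shows that this morphism becomes bijective after
tensoring with $Z$. So it is bijective.
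\end{pf}

A Galois object $Z$ of $H$ is \emph{cleft} if $Z\cong H$ as a comodule. By
\cite{DT}, this holds if and only if $Z$ is isomorphic to $H$ with the product
$a_{(1)}b_{(1)}\,\bar\sigma(a_{(2)},b_{(2)})$, where $\bar\sigma$ is the inverse
of a $2$-cocycle $\sigma$. In that case $R\cot Z$ is the space $R$ with the
product $a_{(0)}b_{(0)}\,\bar\sigma(a_{(1)},b_{(1)})$, and we call it a
\emph{cocycle twist} of $R$. The following criterion is known, see \cite{EG}.

\begin{lemm}
A Galois object $Z$ of $H$ is cleft if and only if $\dim(V\cot Z)=\dim V$ for
every simple $H$-comodule $V$. The equality then holds for all
finite-dimensional comodules.
\end{lemm}

\begin{pf}
The condition is clearly necessary. The comodule $Z$ is a direct summand of
$Z\otimes Z\cong H\otimes Z$, so it is injective and is determined by its
socle. As $V\cot Z\cong\Hom^H(V^*,Z)$, the condition says that $Z$ and $H$ have
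isomorphic socles.
\end{pf}

Here is the obstruction which leads to quasi-Frobenius algebras.

\begin{prop}
Assume that $Z=\A(R,R')\neq0$. There is an exact $k$-linear functor $\Phi$ from
left $R$-modules to $R'$-$Z$-bimodules such that
$$\Phi(R)\cong R'\otimes Z\qquad\mbox{and}\qquad\Phi(R^*)\cong R'^*\otimes Z .$$
Consequently the left modules $R^*$ and $R'^*$ have the same projective
dimension. In particular, $R$ is quasi-Frobenius if and only if $R'$ is.
\end{prop}

\begin{pf}
Let $X=(R,R',x^{(0)})$. Then $X^{\vee\vee}=(R,R',x^{(2)})$ is again an algebra
in $\T_Z$. Put $\Phi(V)=V\otimes Z$, where $R'$ acts through the algebra
morphism $x^{(2)}:R'\to R\otimes Z$. If $(V,V',u)$ is a left
$X^{\vee\vee}$-module in $\T_Z$, then $u$ induces a bimodule isomorphism
$V'\otimes Z\to\Phi(V)$. This applies to $X^{\vee\vee}$. It also applies to
$X^\vee$, with the action
$$X^{\vee\vee}\otimes X^\vee\longrightarrow
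X^{\vee\vee}\otimes X^\vee\otimes X^\vee\longrightarrow X^\vee$$
given by the transposed multiplication and the evaluation. On components this
is the usual action $(rf)(s)=f(sr)$. We get the two isomorphisms.

The functor $\Phi$ sends a projective resolution of $R^*$ to an $R'$-projective
resolution of a non-zero direct sum of copies of $R'^*$. This gives one
inequality between the projective dimensions. The other follows because
$\A(R',R)\neq0$.
\end{pf}

\section{Iterated duals over a quasi-Frobenius algebra}

In this section $R$ is quasi-Frobenius. Put $\Lambda_r=k$ for $r$ even and
$\Lambda_r=R$ for $r$ odd. We define $\Lambda_r$-$\Lambda_{r+1}$-bimodules
$Y_r$, $r\in\N$, by
$$Y_0=R,\qquad Y_{r+1}=\Hom_{\Lambda_{r+1}}(Y_r,\Lambda_{r+1}).$$
Over $R$, finite-dimensional injective cogenerators and projective generators
are the same modules. Hence every $Y_r$ is a projective generator over $R$, on
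the right if $r$ is even and on the left if $r$ is odd. If $R$ is Frobenius,
every $Y_r$ is free of rank one over $R$.

We write tensor products over the rings $\Lambda_r$ by juxtaposition. The
functors $E\mapsto EY_r$ are exact. Evaluation and coevaluation are bimodule
maps
$$\ev_r:Y_{r+1}Y_r\longrightarrow\Lambda_{r+1},\qquad
\coev_r:\Lambda_r\longrightarrow Y_rY_{r+1},$$
the first of which is surjective, and they satisfy
\begin{equation}\label{zig}
(1\otimes\ev_r)(\coev_r\otimes1)=1_{Y_r},\qquad
(\ev_r\otimes1)(1\otimes\coev_r)=1_{Y_{r+1}}.
\end{equation}

A \emph{word} is a sequence $w=(r_1,\ldots,r_n)$ in $\N$ with
$r_i\equiv i-1 \pmod 2$. We put $Y(w)=Y_{r_1}\cdots Y_{r_n}$ and
$Y(\emptyset)=k$. We regard $Y(w)$ as a vector space if $n$ is even, and as a
right $R$-module if $n$ is odd. A position $i$ is an \emph{ascent} if
$r_{i+1}=r_i+1$, and a \emph{descent} if $r_{i+1}=r_i-1$. Let $w_i$ be the word
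$w$ with the letters $r_i,r_{i+1}$ deleted, and define $w_{ij}$ similarly when
$|i-j|\geq2$. Coevaluation and evaluation give maps
$$c_i:Y(w_i)\to Y(w)\quad(i\mbox{ an ascent}),\qquad
e_j:Y(w)\to Y(w_j)\quad(j\mbox{ a descent}),$$
which we call \emph{cups} and \emph{caps}. Cups and caps in disjoint positions
commute. If $i$ is an ascent and $j$ is a descent of $w$, then $i\neq j$, and
there are two possibilities. Either $|i-j|=1$, and then $w_i=w_j$ and
$e_jc_i=1$ by (\ref{zig}). Or $|i-j|\geq2$, and then $e_jc_i$ is a cap into
$Y(w_{ij})$ followed by a cup.

For $w$ of even length, put $w^*=(r_n+1,\ldots,r_1+1)$. Nested caps
$Y(w^*)\otimes Y(w)\to k$ and nested cups $k\to Y(w)\otimes Y(w^*)$ identify
$Y(w^*)$ with $Y(w)^*$. By (\ref{zig}), the transposes of the caps of $w$ are
exactly the cups of $w^*$.

\medskip

Assume now that $\dim R\geq4$. The \emph{size} of a finite-dimensional vector
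space $E$ is $|E|=2\dim E$. The size $|E|$ of a finite-dimensional right
$R$-module is its dimension if $R$ is Frobenius, and its length otherwise.
Size is additive on exact sequences and positive on non-zero objects.

\begin{lemm}
Let $E$ be a finite-dimensional right $\Lambda_r$-module. Then $|EY_r|\geq2|E|$.
\end{lemm}

\begin{pf}
We must show that $\dim(E\otimes_RY_r)\geq|E|$ for $r$ odd, and that
$|Y_r|\geq4$ for $r$ even. If $R$ is Frobenius, both follow from $Y_r\cong R$.

Suppose that $R$ is not Frobenius. The first inequality holds because
$-\otimes_RY_r$ is exact and faithful. The socle of $R$ is not isomorphic to
its top, so some indecomposable projective module $P$ has a simple socle $T$
which is not isomorphic to the top of $P$. Thus $P$ has length at least $2$.
The module $T$ is not projective, since it would then be injective and split
off from $P$. So the projective cover of $T$ also has length at least $2$, and
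it is not isomorphic to $P$. The direct sum of these two modules is a summand
of any projective generator, which therefore has length at least $4$.
\end{pf}

Let $C(w)\subset Y(w)$ be the sum of the images of the cups, and put
$\oY(w)=Y(w)/C(w)$. If $w=(w',r)$, there is a canonical surjection
$$\pi_w:\oY(w')Y_r\longrightarrow\oY(w).$$
It is bijective unless $w$ ends with an ascent, that is, unless $w'=(w'',r-1)$.
In that case its kernel is the image of
$$\gamma_w=(\pi_{w'}\otimes1)(1\otimes\coev_{r-1}):
\oY(w'')\longrightarrow\oY(w')Y_r .$$
These definitions make sense without the assumption $\dim R\geq4$, but the next
result depends on it.

\begin{prop}
If $\dim R\geq4$, all the maps $\gamma_w$ are injective.
\end{prop}

\begin{pf}
We prove at the same time, by induction on the length of $w=(w',r)$, that
\begin{equation}\label{exp}
|\pi_w(EY_r)|\geq|E|\quad\mbox{for every $\Lambda_r$-submodule }E\subset\oY(w').
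\end{equation}
If $w$ does not end with an ascent, then $\pi_w$ is bijective and Lemma 2.1
applies. Otherwise let $E'=\gamma_w^{-1}(EY_r)$. By (\ref{zig}) we have
$\pi_{w'}=(1\otimes\ev_{r-1})(\gamma_w\otimes1)$, and hence
$\pi_{w'}(E'Y_{r-1})\subset E$. The inequality (\ref{exp}) for $w'$ now gives
$|E'|\leq|E|$. For $E=0$ this says that $\gamma_w$ is injective. For general
$E$, the kernel of $\pi_w$ on $EY_r$ is $\gamma_w(E')$, so
$$|\pi_w(EY_r)|=|EY_r|-|E'|\geq2|E|-|E|=|E| .$$
This completes the induction.
\end{pf}

\begin{coro}
Assume that $\dim R\geq4$, and let $w$ be a word of even length. The following
sequences are exact in the middle:
\begin{align}
\bigoplus_{i+2\leq l}Y(w_{il})\longrightarrow\bigoplus_iY(w_i)
&\stackrel{c}{\longrightarrow}Y(w),\label{cups}\\
Y(w)\stackrel{e}{\longrightarrow}\bigoplus_jY(w_j)
&\longrightarrow\bigoplus_{j+2\leq l}Y(w_{jl}).\label{caps}
\end{align}
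The indices run over the ascents of $w$ in (\ref{cups}) and over its descents
in (\ref{caps}). Here $c=\sum c_i$ and $e=(e_j)$, and the unnamed arrows are
the differences of the two evident cups, respectively caps.
\end{coro}

\begin{pf}
We prove (\ref{cups}) for words of any length $n$, by induction. Let
$w=(w',r)$ and suppose that $\sum c_i(\xi_i)=0$. If $n-1$ is an ascent,
projecting to $\oY(w')Y_r$ shows that $\gamma_w$ kills the class of
$\xi_{n-1}\in Y(w'')$. By Proposition 2.2, $\xi_{n-1}\in C(w'')$. The ascents
of $w''$ are at most $n-3$. So, after subtracting an element coming from the
left-hand term of (\ref{cups}), we may assume that $\xi_{n-1}=0$.

In all cases, only ascents of $w'$ now occur. We conclude by tensoring the
exact sequence for $w'$ with $Y_r$. Finally, (\ref{caps}) is the transpose of
(\ref{cups}) for $w^*$.
\end{pf}

\section{Hopf-Galois systems for quasi-Frobenius algebras}

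Let $R$ and $R'$ be quasi-Frobenius, of any dimension for the moment. Objects
attached to $R'$ carry a prime. Put
$$\B(R,R')=\Big(\bigoplus_wY(w)^*\otimes Y'(w)\Big)\Big/\mathcal N ,$$
where $w$ runs over the words of even length. The subspace $\mathcal N$ is
spanned by the elements $(\phi\circ f)\otimes\xi-\phi\otimes f'(\xi)$, where
$f$ is a cup or a cap for $R$ and $f'$ is the same cup or cap for $R'$.
Concatenation of words makes $\B(R,R')$ an algebra. This is the Tannakian
construction $\mathsf{Hom}^\vee$ recalled in \cite[Section 1]{Bi1}.

An algebra morphism $\B(R,R')\to D$ amounts to a family of triples
$(Y(w),Y'(w),u_w)$ over $D$ with the following properties: the empty word gives
the unit triple, concatenation corresponds to tensor product, and cups and caps
are morphisms. We call such a family \emph{admissible}. Note that $Y(0,1)=R$,
and that the multiplication and unit of $R$ are a cap and a cup.

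\begin{prop}
There is an algebra isomorphism $\A(R,R')\to\B(R,R')$ which sends $x^{(0)}$ to
the universal matrix $u_{(0,1)}$.
\end{prop}

\begin{pf}
By Lemma 1.3, it suffices to show that, for every $D$, the map
$(u_w)\mapsto u_{(0,1)}$ is a bijection from admissible families to algebras
$(R,R',x)$ in $\T_D$.

In an admissible family nested caps and cups are morphisms, so $u_w$ is
invertible and $u_{w^*}={}^t(u_w^{-1})$. Thus all the triples lie in $\T_D$, and
the map is well defined.

Write $u^{ab}$ for $u_{(2a,2b+1)}$. These matrices determine the family, and
duality takes $u^{ab}$ to $u^{b+1,a}$. Hence $u^{00}$ determines all the
matrices $u^{aa}$ and $u^{a+1,a}$. Caps are surjective, so $u^{ab}$ and
$u^{bc}$ determine $u^{ac}$. This gives $u^{ab}$ for $a\geq b$. For $a<b$, the
matrix $u^{ab}$ is recovered from its dual $u^{b+1,a}$. So the map is injective.

For surjectivity, let $X=(R,R',x)$ be an algebra in $\T_D$. We repeat the
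construction of Section 2 inside $\T_D$, starting from the right module $X$.
If $P$ is a right $X$-module, the two morphisms
$X\otimes P^\vee\otimes P\otimes X\to X$ given on components by $f(pr)$ and
$f(p)r$ induce two morphisms
$$X\otimes P^\vee\rightrightarrows X\otimes(P\otimes X)^\vee .$$
Their equalizer $Q$ is a left $X$-module, whose components are the duals over
$R$ and $R'$ of the components of $P$. Then $Q^\vee$ is a right $X$-module, and
we iterate. We obtain modules with components $(Y_r,Y'_r)$. Tensor products
over $X$ are cokernels, so we also obtain objects with components
$(Y(w),Y'(w))$, for words of any length.

The evaluations $Q\otimes P\to X$ and $Q^\vee\otimes_XQ\to\mathbf 1$ are
morphisms by construction. So is the coevaluation
$X\to X\otimes Q\otimes Q^\vee\to Q\otimes Q^\vee$. Finally, consider
$$P\otimes_XQ\longrightarrow P\otimes_X(X\otimes P^\vee)=P\otimes P^\vee .$$
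The components of $P$ are projective, so on components this is the inclusion of
the module endomorphisms into the linear ones. Hence
$\mathbf 1\to P\otimes P^\vee$ factors through it, and the remaining
coevaluation is a morphism too. We have built an admissible family with
$u_{(0,1)}=x$.
\end{pf}

From now on we identify $\A(R,R')$ with $\B(R,R')$. The structure maps of
Proposition 1.2 act on every $u_w$ by the matrix coproduct, because this
formula defines an algebra morphism with the correct value on $x^{(0)}$. In
particular each $Y(w)$ of even length is an $\A(R)$-comodule, and cups and caps
are colinear.

A linear form on $\A(R,R')$ is a family of linear maps
$\eta_w:Y'(w)\to Y(w)$, indexed by the words of even length, which commutes
with all cups and caps. For $n$ even, an \emph{$n$-family} is such a family
defined only on words of length at most $n$.

\begin{prop}
If $\dim R\geq4$ and $\dim R'\geq4$, every $n$-family extends to a linear form
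on $\A(R,R')$.
\end{prop}

\begin{pf}
It is enough to extend an $n$-family $\eta$ to an $(n+2)$-family. Each word $w$
of length $n+2$ can be treated separately, and we need a map $\eta_w$ such that
$$\eta_wc'_i=c_i\eta_{w_i},\qquad e_j\eta_w=\eta_{w_j}e'_j$$
for all ascents $i$ and descents $j$. Define
$$g:C'(w)\to Y(w),\qquad
g\Big(\sum c'_i\xi_i\Big)=\sum c_i\eta_{w_i}\xi_i .$$
This is well defined, by (\ref{cups}) for $R'$ and because $\eta$ commutes
with cups. Next consider
$$h=(\eta_{w_j}e'_j)_j:Y'(w)\longrightarrow\bigoplus_jY(w_j).$$
Since $\eta$ commutes with caps, (\ref{caps}) for $R$ shows that $h$ takes its
values in the image of $e$.

Each composite $e_jc_i$ is either an identity, or a cap followed by a cup
between words of length at most $n$. So
$e_jc_i\eta_{w_i}=\eta_{w_j}e'_jc'_i$, which means that $eg=h$ on $C'(w)$. We
let $\eta_w$ be equal to $g$ on $C'(w)$, and to any lift of $h$ through $e$ on
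a complementary subspace.
\end{pf}

We can now solve the non-vanishing problem.

\begin{theo}
Let $R$ be a quasi-Frobenius algebra with $\dim R\geq4$, and let $R'$ be any
non-zero finite-dimensional algebra. Then $\A(R,R')\neq0$ if and only if $R'$
is quasi-Frobenius and $\dim R'\geq4$.
\end{theo}

\begin{pf}
Suppose that $R'$ satisfies these conditions. By Proposition 3.2, the
$0$-family $\eta_\emptyset=1$ extends to a linear form, which takes the value
$1$ on the unit of $\A(R,R')$.

Conversely, suppose that $Z=\A(R,R')\neq0$. Then $R'$ is quasi-Frobenius by
Proposition 1.6. Assume that $d=\dim R'\leq3$. The proof of Lemma 2.1 shows that
a non-Frobenius quasi-Frobenius algebra has length at least $4$, so $R'$ is
Frobenius. By the proof of Proposition 3.1, each pair $(\gamma_w,\gamma'_w)$ is
a morphism of $\T_Z$. Hence all the maps $\gamma'_w$ are injective, by
Proposition 2.2 and Lemma 1.3.

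Let $t_s=\dim\oY{}'(0,1,\ldots,s-1)$. We have $t_0=1$ and $t_1=d$, and
injectivity gives
$$t_s=t_{s-1}-t_{s-2}\quad(s\mbox{ even}),\qquad
t_s=d\,t_{s-1}-t_{s-2}\quad(s\mbox{ odd}).$$
Thus $t_3=d(d-2)$, $t_4=d^2-3d+1$ and $t_6=d^3-5d^2+6d-1$. These numbers equal
$-1$ for $d=1$, $2$ and $3$ respectively, a contradiction.
\end{pf}

The classification follows.

\begin{theo}
Let $R$ be a quasi-Frobenius algebra with $\dim R\geq4$.

\noindent
1) The map $R'\mapsto\A(R,R')$ is a bijection from the isomorphism classes of
quasi-Frobenius algebras of dimension at least $4$ to the isomorphism classes
of Galois objects of $\A(R)$.

\noindent
2) The comodule category of a Hopf algebra $B$ is $k$-linearly and monoidally
equivalent to that of $\A(R)$ if and only if $B\cong\A(R')$ for some
quasi-Frobenius algebra $R'$ of dimension at least $4$.
\end{theo}

\begin{pf}
The first assertion combines Proposition 1.4 and Theorem 3.3. In the second,
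sufficiency follows from Proposition 1.2 and Theorem 3.3. For necessity we use
two results of \cite{Sc}: an equivalence comes from an $\A(R)$-$B$-biGalois
object $Z$, and the left Galois object $Z$ determines $B$ up to isomorphism.
Since $Z\cong\A(R,R')$ by 1), we get $B\cong\A(R')$.
\end{pf}

Together with Proposition 1.4, this gives the description of twisted forms
announced in the introduction.

\begin{coro}
Let $R=k^n$ with $n\geq4$, or $R=M_n(k)$ with $n\geq2$. An algebra is isomorphic
to $R\cot Z$, for some Hopf algebra coacting on $R$ and some Galois object $Z$,
if and only if it is a finite-dimensional quasi-Frobenius algebra of dimension
at least $4$.
\end{coro}

\section{Cleft objects and 2-cocycles}

In this section $R$ and $R'$ are quasi-Frobenius of dimension at least $4$.
Recall that $d_j(R)=\dim (R^*)^{\otimes_Rj}$, with $d_0(R)=\dim R$. The Hopf
algebra $\A(R)$ need not be cosemisimple. To apply Lemma 1.5, we therefore
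need some control on composition factors.

\begin{lemm}
The classes of the comodules $Y(w)$, for $w$ of even length, span the
Grothendieck group of finite-dimensional $\A(R)$-comodules.
\end{lemm}

\begin{pf}
Let $K(w)$ be the intersection of the kernels of the caps on $Y(w)$, and put
$L(w)=K(w)/(K(w)\cap C(w))$. The comodule $C(w)$ is a quotient of a direct sum
of comodules $Y(v)$ with $v$ shorter than $w$, and $Y(w)/K(w)$ embeds in such a
sum. So, apart from those of $L(w)$, the composition factors of $Y(w)$ all
occur in shorter words.

We claim that $L(w)$ is zero or simple. It is a subspace of $Y(w)/C(w)$ and a
quotient of $K(w)$. Hence any linear endomorphism of $L(w)$ is induced by a map
$\eta_w:Y(w)\to K(w)$ which vanishes on $C(w)$. Let $n$ be the length of $w$,
and take $\eta_v=0$ for all other words of length at most $n$. This is an
$n$-family. By Proposition 3.2 it extends to an element of $\A(R)^*$, which
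acts on $Y(w)$ as $\eta_w$. A subcomodule of $L(w)$ is therefore stable under
all linear endomorphisms, and the claim follows.

By induction on length, the class of every composition factor of every $Y(w)$
lies in the span of the classes $[Y(v)]$. All simple comodules occur in this
way, because the coefficients of the $Y(w)$ span $\A(R)$.
\end{pf}

\begin{theo}
The following assertions are equivalent.

\noindent
a) The Galois object $\A(R,R')$ is cleft.

\noindent
b) The algebra $R'$ is a cocycle twist of $R$, for some Hopf algebra coacting
on $R$.

\noindent
c) We have $d_j(R)=d_j(R')$ for all $j\in\N$.
\end{theo}

\begin{pf}
We first compute dimensions. The Nakayama functor
$\nu=\Hom_R(-,R)^*\cong-\otimes_RR^*$ is an autoequivalence of the category of
finite-dimensional right $R$-modules. We have $Y_{2a}=\nu^aR$ and
$$Y(2a,2b+1)\cong\Hom_R(\nu^bR,\nu^aR).$$
This space has dimension $d_{a-b}(R)$ if $a\geq b$. If $a<b$, passing to the
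dual word shows that its dimension is $d_{b+1-a}(R)$. Hence c) holds if and only
if $\dim Y(w)=\dim Y'(w)$ for all words of even length.

Now let $H$ coact on $R$, and let $Z$ be a Galois object of $H$ with
$R\cot Z\cong R'$. Apply the colinear morphism $\A(R,R')\to Z$ of Proposition
1.4 to $u_w$. We get an invertible matrix over $Z$, which defines a map
$Y'(w)\to Y(w)\cot Z$. By (\ref{can}) this map is bijective:
\begin{equation}\label{words}
Y(w)\cot Z\cong Y'(w).
\end{equation}

Proposition 1.4 shows that a) implies b). Lemma 1.5 and (\ref{words}) show that
b) implies c). Assume c), and take $H=\A(R)$ and $Z=\A(R,R')$. The additive
function $V\mapsto\dim(V\cot Z)-\dim V$ vanishes on each $Y(w)$ by
(\ref{words}). By Lemma 4.1 it vanishes identically, and Lemma 1.5 gives a).
\end{pf}

For a Frobenius algebra, every $d_j$ equals the dimension. Hence:

\begin{coro}
Two Frobenius algebras of the same dimension $n\geq4$ are cocycle twists of one
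another. In particular, each of them is a cocycle twist of $k^n$.
\end{coro}

\begin{rem}
{\rm This applies to field extensions, to central simple algebras, to
$k[t]/(t^n)$, and to the underlying algebra of any finite-dimensional Hopf
algebra. By Theorem 3.4, non-isomorphic Frobenius algebras of dimension $n$ give
non-isomorphic cleft objects of the single Hopf algebra $\A(k^n)$.}
\end{rem}

\section{The invariant basis number}

By (\ref{can}) and Lemma 1.5, a Galois object with invariant basis number is
cleft. We now decide when our Galois objects have this property, for $R$
Frobenius.

\begin{theo}
Let $R$ be a Frobenius algebra of dimension $n\geq4$, let $R'$ be a
quasi-Frobenius algebra of dimension at least $4$, and put $Z=\A(R,R')$. For
every finite-dimensional right $R'$-module $T$, there is an isomorphism of
right $Z$-modules
\begin{equation}\label{leavitt}
Z^{\dim T}\cong Z^{\dim(T\otimes_{R'}R'^*)}.
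\end{equation}
Moreover, the following assertions are equivalent.

\noindent
a) The ring $Z$ has invariant basis number.

\noindent
b) The algebra $R'$ is Frobenius of dimension $n$.

\noindent
c) There is an algebra morphism $Z\to M_n(K)$ for some field extension $K$ of $k$.
\end{theo}

\begin{pf}
Since $R\cong R^*$, Proposition 1.6 gives a bimodule isomorphism
$R'\otimes Z\cong R'^*\otimes Z$. Applying $T\otimes_{R'}-$ yields
(\ref{leavitt}).

Assume a). The invertible matrix $x^{(0)}$ is square, so $\dim R'=n$. A
finite-dimensional projective left module $P$ is determined by the numbers
$\dim(T\otimes_{R'}P)$ with $T$ simple. So (\ref{leavitt}) gives
$R'^*\cong R'$, and b) holds. Clearly c) implies a).

Assume b). After extending scalars, we may suppose that $k$ is uncountable and
algebraically closed. Let $W_r$ be the space $k^n$ for $r$ even, and the
$R'$-$R$-bimodule $R'\otimes R$ for $r$ odd. Consider the finite-dimensional
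spaces of bimodule maps
$$H_r=\Hom(Y'_rW_{r+1},W_rY_r),\qquad H_r^-=\Hom(W_rY_r,Y'_rW_{r+1}).$$
For $r$ even, the source and target are free right $R$-modules of rank $n$. For
$r$ odd, they are free left $R'$-modules of rank $n$. So the isomorphisms form a
non-empty Zariski open subset $U_r\subset H_r$. By (\ref{zig}), the map
$$m_r:H_r^-\to H_{r+1},\qquad
m_r(\psi)=(\ev'_r\otimes1\otimes1)(1\otimes\psi\otimes1)
(1\otimes1\otimes\coev_r)$$
is a linear bijection. Hence $\varphi\mapsto m_r(\varphi^{-1})$ is an open
immersion $U_r\to H_{r+1}$.

Consider the recursion $\varphi_{r+1}=m_r(\varphi_r^{-1})$. The spaces $H_r$
are irreducible. So for each $r$, the elements $\varphi_0\in H_0$ for which
$\varphi_0,\ldots,\varphi_r$ are defined and invertible form a non-empty open
set. As $k$ is uncountable, some $\varphi_0$ lies in all these sets. By
(\ref{zig}), the recursion gives
\begin{align*}
(1\otimes\ev_r)(\varphi_{r+1}\otimes1)(1\otimes\varphi_r)&=\ev'_r\otimes1,\\
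(\varphi_r\otimes1)(1\otimes\varphi_{r+1})(\coev'_r\otimes1)&=1\otimes\coev_r .
\end{align*}
For a word $w$ of even length, apply the maps $\varphi_r$ to its letters
successively, from right to left. This gives a map
$Y'(w)\otimes k^n\to k^n\otimes Y(w)$, that is, a matrix $u_w$ over $M_n(k)$.
The family $(u_w)$ is compatible with concatenation, and the two identities
above show that it is admissible. Proposition 3.1 now gives c).
\end{pf}

\begin{ex}
{\rm Let $1\leq p<q$. Let $R_{p,q}$ be the space of square matrices of size
$p+q$, cut into blocks of sizes $p$ and $q$, with the product
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}*\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}
=\begin{pmatrix}aa'&ab'+bd'\\ca'+dc'&dd'\end{pmatrix}.$$
The case $p=1$, $q=2$ is Nakayama's example \cite{Na}. There are two simple
right modules $T_1,T_2$, of dimensions $p$ and $q$. Their projective covers
$P_1,P_2$ are given by the rows. Each has length $2$ and dimension $p+q$, and
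their socles are $T_2$ and $T_1$ respectively. The columns give the
corresponding left modules $Q_1,Q_2$.

The dual $P_1^*$ has length $2$ and the same top as $Q_2$, so $P_1^*\cong Q_2$.
Similarly $P_2^*\cong Q_1$. Therefore, as left modules,
$$R_{p,q}\cong Q_1^{\,p}\oplus Q_2^{\,q},\qquad
R_{p,q}^*\cong Q_1^{\,q}\oplus Q_2^{\,p}.$$
So $R_{p,q}$ is quasi-Frobenius, and $T_1\otimes_{R_{p,q}}R_{p,q}^*$ has
dimension $q$. The Nakayama functor permutes $P_1$ and $P_2$, which have the
same dimension. Hence $d_j(R_{p,q})=(p+q)^2$ for all $j$.}
\end{ex}

By Theorem 4.2, the non-Frobenius algebra $R_{p,q}$ is a cocycle twist of
$M_{p+q}(k)$. Applying (\ref{leavitt}) to $T_1$ gives our last result.

\begin{coro}
Let $k$ be any field and let $1\leq p<q$. The Hopf algebra $\A(M_{p+q}(k))$ has
a cleft Galois object $Z$ such that $Z^p\cong Z^q$ as right $Z$-modules. In
particular, twisting the product of $\A(M_3(k))$ on one side by a suitable
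$2$-cocycle gives a non-zero ring $Z$ with $Z\cong Z^2$.
\end{coro}

\end{document}
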